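\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\SI{\mathbb{S}}
\newcommand\orb{\mathcal{O}}
\newcommand\torb{\tilde{\mathcal{O}}}
\newcommand\Bd{\operatorname{bd}}
\newcommand\clo{\operatorname{Cl}}
\newcommand\leng{\operatorname{length}}
\newcommand\eps{\epsilon}

\begin{document}

\title[Lens-shaped ends]{Lens-shaped ends of properly convex real projective orbifolds: a short proof of the eigenvalue criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shape of a properly convex end of a real projective orbifold can be read from the eigenvalues of its holonomy. Choi proved that the holonomy group of a radial end preserves a lens-cone exactly when it satisfies the uniform middle-eigenvalue condition, and he gave conditions under which a lens-cone is a neighborhood of the end. We give a short and elementary proof of these results and of their counterpart for totally geodesic ends. The main tool is a Poincar\'e series. The eigenvalue condition makes it converge, and a power of its sum is an invariant concave function that serves as the thickness of a lens. Conversely, the thickness of any lens defines an asymmetric metric, and comparing it with the Hilbert metric gives the eigenvalue condition. No flows, limit sets or structure theory of divisible convex sets are needed.
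\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preliminary definitions.}

\subsubsection{Orbifolds and their ends.}
Our terminology is that of \cite{Ch1}. Throughout, $n\geq 2$ and $\orb$ is a strongly tame properly convex real projective $n$-orbifold. Thus, outside a compact suborbifold, $\orb$ consists of finitely many end neighborhoods, each the product of a closed orbifold and an interval. The interior $\torb$ of its universal cover is a properly convex open subset of the projective sphere $\SI^n=(\bR^{n+1}-\{0\})/\bR_+$. The statements for $\bR P^n$ follow by lifting to $\SI^n$. We write $\Bd$ and $\clo$ for topological boundary and closure.

A component of the preimage of an end neighborhood is a \emph{proper p-end neighborhood}. It determines a \emph{p-end} $\tilde E$, and its stabilizer $\Gamma=\Gamma_{\tilde E}$ is the \emph{end holonomy group}. Any $\Gamma$-invariant open subset of $\torb$ containing a proper p-end neighborhood of $\tilde E$ is a \emph{p-end neighborhood}.

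\subsubsection{Radial and totally geodesic ends.}
A radial p-end, or \emph{p-R-end}, has a vertex $v\in\Bd\torb$ fixed by $\Gamma$. It has a proper p-end neighborhood formed by the open segments from $v$ to an invariant hypersurface of $\torb$ crossing each radial segment once. Moving this hypersurface towards $v$ gives a system of such neighborhoods. We let $\Omega$ be the set of directions from $v$ into $\torb$.

A totally geodesic p-end, or \emph{p-T-end}, is completed by an ideal boundary $\Omega\subset\Bd\torb$, which is an open subset of a $\Gamma$-invariant hyperplane $P$.

In both cases $\Gamma$ acts on $\Omega$ properly discontinuously and cocompactly. The p-end is \emph{properly convex} if $\Omega$ is. As in \cite{Ch1}, only such p-ends are considered.

\subsubsection{Lenses and lens-cones.}
A \emph{lens} is a convex domain $L$ in an affine patch whose manifold boundary $\partial L$ consists of two disjoint smooth strictly convex open $(n-1)$-cells. Let $\tilde E$ be a p-R-end with vertex $v\notin\clo(L)$, and let $v*L$ be the union of the segments from $v$ to $L$. We call $v*L$ a \emph{lens-cone} if
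\begin{itemize}
\item it is a convex subset of an affine patch and its set of directions at $v$ is $\Omega$, and
\item each of its maximal segments from $v$ crosses one cell, the \emph{bottom}, once and ends on the other cell, the \emph{top}.
\end{itemize}
In a \emph{generalized lens-cone} the top need not be smooth or strictly convex. We say that $\Gamma$ \emph{acts on} $v*L$ if it preserves $L$.

A p-R-end is of \emph{(generalized) lens-type} if $\Gamma$ acts on a (generalized) lens-cone whose interior is a p-end neighborhood. The top of a generalized lens may meet $\Bd\torb$. A p-R-end is \emph{totally geodesic} if it has a p-end neighborhood that is the cone from $v$ over a domain in a hyperplane missing $v$.

A p-T-end is of \emph{lens-type} if there is a $\Gamma$-invariant lens $L$ containing $\Omega$ in its interior such that $L/\Gamma$ is a compact orbifold, $\partial L=\Bd L-P$, and one component of $L-P$ lies in $\torb$.

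\subsection{Main results.}

\subsubsection{The conditions.}
For $g\in\Gamma$, let $\leng(g)=\inf_{x\in\Omega}d(x,gx)$, where $d$ is the Hilbert metric of $\Omega$. Let $\bar\lambda(g)$ be the largest modulus of an eigenvalue of $g$ on $\bR^{n+1}$. Let $\lambda_{\tilde E}(g)>0$ be the eigenvalue of $g$ at $v$ for a p-R-end, and on the line $\bR^{n+1}/\operatorname{span}P$ for a p-T-end.

\begin{definition}\label{def-umec}
The group $\Gamma$ satisfies the \emph{uniform middle-eigenvalue condition} if there is $a>1$ such that
\[
a^{-1}\leng(g)\leq\log\frac{\bar\lambda(g)}{\lambda_{\tilde E}(g)}\leq a\leng(g)\qquad\text{for all }g\in\Gamma .
\]
\end{definition}

A p-end is \emph{virtually factorable} if some finite-index subgroup of $\Gamma$ has infinite center. A projective triangle is \emph{proper} if its interior lies in $\torb$ and its edges lie in $\Bd\torb$. The orbifold satisfies the \emph{triangle condition} if, for every system of disjoint radially foliated end neighborhoods, the interior of each proper triangle lies in one component of the preimage of the system.

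\subsubsection{The theorems.}
The first theorem concerns only the holonomy group.

\begin{theorem}\label{thm-hol}
For a properly convex p-R-end, the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ satisfies the uniform middle-eigenvalue condition.
\item[(ii)] $\Gamma$ acts on a lens-cone.
\item[(iii)] $\Gamma$ acts on a generalized lens-cone.
\end{itemize}
\end{theorem}

The second places the lens-cone in the universal cover.

\begin{theorem}\label{thm-actual}
Let $\tilde E$ be a properly convex p-R-end with vertex $v$.
\begin{itemize}
\item[(i)] $\tilde E$ is of generalized lens-type if and only if $\Gamma$ satisfies the uniform middle-eigenvalue condition.
\item[(ii)] $\tilde E$ is of lens-type if and only if $\Gamma$ satisfies this condition and $v$ is not a vertex of a proper triangle.
\item[(iii)] The word ``generalized'' can be deleted from {\rm(i)} if $\orb$ satisfies the triangle condition. It can also be deleted if the holonomy group of $\orb$ is strongly irreducible and $\tilde E$ is virtually factorable or totally geodesic.
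\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-T}
A properly convex p-T-end is of lens-type if and only if $\Gamma$ satisfies the uniform middle-eigenvalue condition. In that case the lens can be chosen inside any given $\Gamma$-invariant neighborhood of $\Omega$ in $\SI^n$.
\end{theorem}

Theorem \ref{thm-hol} and parts (i) and (iii) of Theorem \ref{thm-actual} contain the two main theorems of Choi \cite{Ch1}, called there ``Lens holonomy'' and ``Actual lens-cone''. Theorem \ref{thm-T} is his analogue for T-ends. He assumes that $\Gamma$ is \emph{admissible}, which includes the requirement that $\clo(\Omega)$ be a join of points and strictly convex sets. We do not need this. Part (ii) of Theorem \ref{thm-actual} makes his use of the triangle condition into an exact criterion. The applications in \cite{Ch1}, such as the strong irreducibility theorem, are not discussed here.

\subsubsection{Earlier work.}

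\begin{remark}
The proof in \cite{Ch1} passes to the dual affine action and adapts the neutralized sections of Goldman, Labourie and Margulis \cite{GLM} to the geodesic flow of $\Omega/\Gamma$. It then studies limit sets and convex hulls, treats factorable ends through Benoist's decomposition, and derives the converse from Koszul's openness theorem. The monograph \cite[Chapters 4 and 5]{Ch2} develops the theory without admissibility, so we do not claim that generality as new. When $\Omega$ is strictly convex, the eigenvalue condition can also be read as an Anosov condition. See Bobb and Farre \cite[\S1.2]{BoF}, who relate this to work of Barbot and Lahn, and see \cite{DGK} for the link between Anosov representations and convex domains. We use none of these results.
\end{remark}

\begin{remark}
When $\lambda_{\tilde E}\equiv1$, the dual actions are the affine deformations studied in \cite{Lab,BaF,NS,Abl}. From this literature we borrow the device of adding a large multiple of an invariant concave function to an equivariant function, and the use of boundary values and their convex envelope. There the invariant function comes from the hyperboloid or the Cheng--Yau affine sphere. That function is not invariant when $\lambda_{\tilde E}\not\equiv 1$. Our contribution is Proposition \ref{prop-key}, which shows directly that a substitute exists exactly under the eigenvalue condition.

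Two ingredients of that proposition are known. The volume argument for convergence is Poincar\'e's \cite{Poi}. The asymmetric metric is a Funk metric corrected by a coboundary, like the domain shape metrics of Danciger and Stecker described in \cite[\S1.2]{BoF}.
\end{remark}

\subsection{Outline.}
In Section \ref{sec-prelim}, we recall two facts about cones and write the eigenvalue condition in coordinates. In Section \ref{sec-key}, we show that it is equivalent to the existence of an invariant strictly concave function. In Section \ref{sec-hol}, we deduce Theorem \ref{thm-hol}.

In Section \ref{sec-actual}, we prove Theorem \ref{thm-actual}, and in Section \ref{sec-T}, we prove Theorem \ref{thm-T}. Appendix \ref{app-smooth} contains a smoothing lemma needed for Theorem \ref{thm-actual}(ii).

\section{Preliminaries}\label{sec-prelim}

The two lemmas of this section are standard; compare \cite[\S2]{CLT}. We include their proofs.

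\subsection{Cones and the Hilbert metric.}
Let $V$ be an $n$-dimensional Euclidean space. Let $C\subset V$ be a nonempty open convex cone whose closure $\bar C$ contains no line, and let $\Omega$ be its set of rays $[x]$. The linear forms that are positive on $\bar C-\{0\}$ make up the open dual cone $C^*$. We write $y\leq x$ if $x-y\in\bar C$, and we put
\[
M(x,y)=\min\{r>0\mid y\leq rx\}\qquad(x,y\in C).
\]
This function is continuous and invariant under the linear automorphisms of $C$. It equals $1$ exactly when $x-y\in\Bd C$. The Hilbert metric is given by Birkhoff's formula \cite{Bir}
\[
d(x,y)=\log M(x,y)+\log M(y,x).
\]
Its closed balls are compact, and projective segments are geodesics.

\begin{lemma}\label{lem-norm}
Let $\xi\in C^*$ and let $K\subset C$ be compact. For $x\in K$ and linear automorphisms $B$ of $C$,
\[
\xi(Bx)\asymp|Bx|\asymp M(x,Bx)\asymp\|B\|,
\]
where $\asymp$ means equality up to a bounded factor depending only on $\xi$ and $K$.
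\end{lemma}

\begin{proof}
On $\bar C$ we have $\xi\asymp|\cdot|$. Choose $\eps>0$ so that $C$ contains the closed $\eps$-ball about each $x\in K$. Then $\xi(z)/\xi(x)\leq M(x,z)\leq|z|/\eps$ for $z\in C$. This gives the first two relations. If $|y|=\eps$, then
\[
2|By|\leq|B(x+y)|+|B(x-y)|\asymp\xi(B(x+y))+\xi(B(x-y))=2\xi(Bx).
\]
Together with $|Bx|\leq\|B\||x|$, this gives the last one.
\end{proof}

Let $\lambda_1(B)$ and $\lambda_n(B)$ be the largest and smallest moduli of the eigenvalues of $B$. Recall that $\lambda_1(B)=\lim_k\|B^k\|^{1/k}\leq\|B\|$.

\begin{lemma}\label{lem-length}
For a linear automorphism $B$ of $C$ and $x_0\in C$,
\[
\inf_{x\in C}d(x,Bx)=\lim_{k\to\infty}\frac{d(x_0,B^kx_0)}{k}=\log\frac{\lambda_1(B)}{\lambda_n(B)}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-norm}, $d(x_0,B^kx_0)=\log\|B^k\|+\log\|B^{-k}\|+O(1)$. This proves the second equality. By the triangle inequality, the limit is at most the infimum. Conversely, let $r>\lambda_1(B)$ and $0<r'<\lambda_n(B)$. The vector $x=\sum_{j,k\geq0}(B/r)^j(r'B^{-1})^kx_0\in C$ satisfies $r'x\leq Bx\leq rx$, so $d(x,Bx)\leq\log(r/r')$.
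\end{proof}

\subsection{The end holonomy in coordinates.}
Write $\bR^{n+1}=V\times\bR$, and from now on divide each $g\in\Gamma$ by $\lambda_{\tilde E}(g)$. For a p-R-end, take $v=[0,1]$. Then
\begin{equation}\label{eq-R}
g(x,t)=(A_gx,\;t+\beta_g(x)),\qquad \beta_g\in V^*,\quad \beta_{gh}=\beta_h+\beta_g\circ A_h .
\end{equation}
For a p-T-end, take $P$ to be given by $V\times\{0\}$. Then
\begin{equation}\label{eq-T}
g(y,s)=(A_gy+sc_g,\;s),\qquad c_g\in V.
\end{equation}
In both cases the homomorphism $g\mapsto A_g$ preserves the cone $C\subset V$ over $\Omega$. We abbreviate $\lambda_i(A_g)$ to $\lambda_i(g)$.

The uniform middle-eigenvalue condition is equivalent to the existence of $c\in(0,1)$ such that
\begin{equation}\label{eq-star}
\log\lambda_1(g)\geq c\log\frac{\lambda_1(g)}{\lambda_n(g)}\qquad\text{for all }g\in\Gamma.
\end{equation}
To see this, note that the middle term in Definition \ref{def-umec} is $\max\{0,\log\lambda_1(g)\}$, and that $\leng(g)=\log(\lambda_1(g)/\lambda_n(g))$ by Lemma \ref{lem-length}. If $\leng(g)>0$, the lower bound in the definition gives \eqref{eq-star}. If $\leng(g)=0$, the upper bound for $g^{-1}$ gives $\lambda_n(g)\geq1$, and again \eqref{eq-star} holds. Conversely, \eqref{eq-star} for $g$ and $g^{-1}$ gives $\lambda_n(g)\leq1\leq\lambda_1(g)$, and both bounds follow.

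\section{The eigenvalue condition and concave functions}\label{sec-key}

This section contains the main argument. We assume only that $g\mapsto A_g$ preserves $C$ and that the action of $\Gamma$ on $\Omega$ is properly discontinuous and cocompact.

\emph{Homogeneous} will mean positively homogeneous of degree one. A homogeneous function $\phi$ on $C$ is \emph{strictly concave} if $\phi(x+y)>\phi(x)+\phi(y)$ whenever $[x]\neq[y]$. It is \emph{strongly concave} if it is smooth and each Hessian $D^2\phi_x$ is negative definite on $V/\bR x$; this implies strict concavity. Strict and strong convexity are defined in the same way. A \emph{gauge} is a positive, homogeneous, strictly concave function $\phi$ on $C$ with $\phi\circ A_g=\phi$ for all $g\in\Gamma$.

\begin{proposition}\label{prop-key}
A gauge exists if and only if \eqref{eq-star} holds for some $c\in(0,1)$. In that case there is a strongly concave gauge that extends continuously by zero to $\Bd C$.
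\end{proposition}

\begin{proof}
(A) Assume \eqref{eq-star}, and put $\sigma=n/c$. The inequality says that $\lambda_n(g)^n\geq\lambda_1(g)^{n-\sigma}$. Since $n-\sigma<0$ and $\lambda_1(g)\leq\|A_g\|$, we get
\[
|\det A_g|\geq\lambda_n(g)^n\geq\|A_g\|^{n-\sigma}.
\]
Let $Q\subset C$ be a compact ball, and let $Q_g=\|A_g\|^{-1}A_gQ$. The last inequality gives $\operatorname{vol}Q_g\geq\|A_g\|^{-\sigma}\operatorname{vol}Q$. All the sets $Q_g$ lie in one bounded subset of $V$. If $Q_g$ meets $Q_h$, then $h^{-1}g[Q]$ meets $[Q]$ in $\Omega$. So, by proper discontinuity, the $Q_g$ overlap with bounded multiplicity. Therefore
\begin{equation}\label{eq-sum}
\sum_{g\in\Gamma}\|A_g\|^{-\sigma}<\infty .
\end{equation}

Choose a basis $\xi_1,\dots,\xi_n$ of $V^*$ inside $C^*$, and define
\[
\phi(x)=\Big(\sum_{g\in\Gamma}\sum_{i=1}^n\xi_i(A_gx)^{-\sigma}\Big)^{-1/\sigma}.
\]
By Lemma \ref{lem-norm}, the term indexed by $(g,i)$ and each of its derivatives are $O(\|A_g\|^{-\sigma})$ on compact subsets of $C$. Hence $\phi$ is smooth. It is clearly positive, homogeneous and invariant.

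For $x\in C$ and $y\in V$, put $\mu_{g,i}=(\phi(x)/\xi_i(A_gx))^\sigma$ and $r_{g,i}=\xi_i(A_gy)/\xi_i(A_gx)$. The $\mu_{g,i}$ are positive with sum $1$, and differentiating twice gives
\[
D^2\phi_x(y,y)=-(\sigma+1)\,\phi(x)\Big(\sum\mu_{g,i}r_{g,i}^2-\Big(\sum\mu_{g,i}r_{g,i}\Big)^2\Big).
\]
The last factor is a variance. It vanishes only if all the $r_{g,i}$ are equal, which forces $y\in\bR x$ because the $\xi_i$ form a basis. So $\phi$ is strongly concave.

Finally, suppose that $[x_k]$ tends to $\Bd\Omega$. Write $[x_k]=[A_{g_k}y_k]$ with the $y_k$ in a compact subset of $C$. The $g_k$ leave every finite set, so $\|A_{g_k}\|\to\infty$ by \eqref{eq-sum}. By Lemma \ref{lem-norm}, $\phi(x_k)/|x_k|=\phi(y_k)/|A_{g_k}y_k|\to0$.

(B) Conversely, let $\phi$ be any gauge. Being concave, it is continuous. The formula
\[
\delta(x,y)=\log M(x,y)+\log\phi(x)-\log\phi(y)
\]
defines a continuous $\Gamma$-invariant function on $\Omega\times\Omega$.

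Given $[x]\neq[y]$, scale $x$ so that $M(x,y)=1$. Then $x=y+p$ with $p\in\Bd C-\{0\}$. Put $y_\tau=y+\tau p$. For $0\leq\tau'\leq\tau$ we have $y_\tau-y_{\tau'}\in\Bd C$, and so
\begin{equation}\label{eq-delta}
\delta(y_\tau,y_{\tau'})=\log\phi(y_\tau)-\log\phi(y_{\tau'}).
\end{equation}
Thus $\delta$ is additive along oriented segments. The function $\tau\mapsto\phi(y_\tau)$ is positive and strictly concave on $[0,\infty)$, hence strictly increasing. Thus $\delta(x,y)>0$.

The pairs with $d(x,y)=1$ form a compact set modulo $\Gamma$, so $\delta\geq c$ on them for some $c\in(0,1)$. Cutting a segment into pieces of length $1$ and a remainder, we obtain
\begin{equation}\label{eq-compare}
\delta(x,y)\geq c\,(d(x,y)-1)\qquad\text{for all }x,y\in C.
\end{equation}
Take $y=A_g^kx$. By invariance of $\phi$ and Lemma \ref{lem-norm}, the left side is $\log\|A_g^k\|+O(1)$. Divide by $k$ and let $k\to\infty$. Lemma \ref{lem-length} gives \eqref{eq-star}.
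\end{proof}

\begin{remark}\label{rem-slope}
By \eqref{eq-delta} and \eqref{eq-compare}, $\phi(y+\tau p)$ increases strictly to $\infty$ with $\tau$, for all $y\in C$ and $p\in\Bd C-\{0\}$. This will be used in Section \ref{sec-T}.
\end{remark}

\section{The characterization of lens holonomy}\label{sec-hol}

We describe invariant hypersurfaces as graphs, prove Theorem \ref{thm-hol}, and record the boundary behavior of the graphs. The two lemmas hold for any action of the form \eqref{eq-R} whose linear part is as in Section \ref{sec-key}.

\subsection{Sections of the tube.}
The great segments from $v$ with directions in $\Omega$ correspond to the lines $\{x\}\times\bR$, $x\in C$, with $v$ at $t=+\infty$. We identify subsets of $\SI^n$ with the cones over them. A \emph{section} is a continuous homogeneous function $f\colon C\to\bR$ whose graph is $\Gamma$-invariant, that is,
\[
f(A_gx)=f(x)+\beta_g(x)\qquad(g\in\Gamma,\ x\in C).
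\]
The difference of two sections is invariant under all the $A_g$. Adding a multiple of a gauge to a section gives a section.

\begin{lemma}\label{lem-section}
There is a smooth section $f$. If $\phi$ is a strongly concave gauge, then for all large $T$ the section $f+T\phi$ is strongly concave and the section $f-T\phi$ is strongly convex.
\end{lemma}

\begin{proof}
Choose a smooth compactly supported function $\rho$ on $\Omega$ with $\sum_g\rho\circ g=1$, and put $f(x)=-\sum_g\rho(g[x])\beta_g(x)$. By \eqref{eq-R},
\[
f(A_hx)=-\sum_g\rho(gh[x])\big(\beta_{gh}(x)-\beta_h(x)\big)=f(x)+\beta_h(x).
\]
Since the $\beta_g$ are linear, the Hessian of $f$ is invariant under the $A_g$. By homogeneity, $x$ lies in the kernel of $D^2f_x$. Hence $D^2f_x(y,y)/D^2\phi_x(y,y)$ is a continuous $\Gamma$-invariant function on the bundle of tangent lines of $\Omega$. It is bounded by cocompactness, and any $T$ larger than the bound will do.
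\end{proof}

\subsection{The lens.}

\begin{proof}[Proof of Theorem \ref{thm-hol}]
(i) $\Rightarrow$ (ii). Take $\phi$ from Proposition \ref{prop-key}, and take $f$ and $T$ from Lemma \ref{lem-section}. Put $w=f-T\phi$ and $u=f+T\phi$. The set
\begin{equation}\label{eq-lens}
L=\{(x,t)\mid x\in C,\ w(x)\leq t\leq u(x)\}
\end{equation}
is convex and invariant, and it is bounded by two smooth strictly convex cells. Since $w$ is convex and $u$ is concave, there are linear forms $l_\pm$ with $l_-\leq w$ and $u\leq l_+$. The first inequality shows that $\{t\geq w(x)\}$ is properly convex. The second shows that $v\notin\clo(L)$. So $v*L$ is a lens-cone, with bottom the graph of $u$ and top the graph of $w$.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (i). The lens of an invariant generalized lens-cone has the form \eqref{eq-lens}, where $w<u$ are sections, $w$ is convex and $u$ is strictly concave. So $u-w$ is a gauge, and Proposition \ref{prop-key} applies.
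\end{proof}

\subsection{Boundary values.}
Assume \eqref{eq-star}, and fix a strongly concave gauge $\phi$ vanishing on $\Bd C$. For two sections $f_1,f_2$, the quotient $(f_2-f_1)/\phi$ is a continuous function on the compact space $\Omega/\Gamma$. Hence
\begin{equation}\label{eq-cpt}
\begin{gathered}
|f_2-f_1|<T\phi\ \text{ for large }T,\\
f_1<f_2\ \Longrightarrow\ f_1+\eps\phi<f_2\ \text{ for small }\eps>0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem-bd}
All sections extend continuously to $\bar C$, with the same restriction $b$ to $\Bd C$.
\end{lemma}

\begin{proof}
By \eqref{eq-cpt}, it suffices to treat the section $f$ of Lemma \ref{lem-section}. Let $w=f-T\phi$ and $u=f+T\phi$ as before, and fix $x_0\in C$. Since $w$ is subadditive and $u$ is superadditive,
\[
w(x+\tau x_0)-\tau w(x_0)\leq f(x)\leq u(x+\tau x_0)-\tau u(x_0)\qquad(x\in C,\ \tau>0).
\]
As $x\to p\in\Bd C$, the outer terms have limits, because $p+\tau x_0\in C$. These limits differ by at most $2T\phi(p+\tau x_0)$, which tends to $0$ with $\tau$. So $f$ has a finite limit at $p$.
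\end{proof}

\section{Lens-cones in the universal cover}\label{sec-actual}

We first show that the holonomy of a virtually factorable end preserves a hyperplane. Then we prove Theorem \ref{thm-actual} by comparing $\Bd\torb$ with the convex envelope of $b$.

\subsection{The factorable case.}
The first paragraph of the next proof is a classical argument about centralizers of dividing groups; compare Vey \cite{Vey}.

\begin{lemma}\label{lem-factor}
If \eqref{eq-star} holds and the p-R-end is virtually factorable, then some linear form is a section.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be a finite-index subgroup with infinite center. Only finitely many elements act trivially on $\Omega$, so the center contains an element $z$ with $A_z$ not scalar. The function $M(x,A_zx)$ on $\Omega$ is $\Gamma'$-invariant, hence bounded by some $R$. Thus $0\leq A_zp\leq Rp$ for all $p\in\bar C$, and so every extreme ray of $\bar C$ consists of eigenvectors of $A_z$. The extreme rays generate $\bar C$. Therefore $V$ is the direct sum of eigenspaces $V_1,\dots,V_k$ with $k\geq2$, and $\bar C$ is the sum of the cones $\bar C_i=\bar C\cap V_i$. In particular, each $\bar C_i$ lies in $\Bd C$.

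Suppose that $p,q\in\bar C$ and $p+q\in\Bd C$. Then $p,q\in\Bd C$, and $b(p+q)=b(p)+b(q)$, since $b$ is the boundary value of both a convex and a concave section. Consequently $b$ agrees on each $\bar C_i$ with a linear form $l_i$ on $V_i$, and it agrees on all of $\Bd C$ with $l=l_1\oplus\dots\oplus l_k$. The linear form $l\circ A_g-l-\beta_g$ vanishes on $\Bd C$, which spans $V$. So $l$ is a section.
\end{proof}

\subsection{The lens as a p-end neighborhood.}
Each great segment from $v$ with direction in $\Omega$ enters $\torb$ at once. By proper convexity, it leaves $\torb$ before reaching the antipode of $v$. Hence, with the notation
\[
U(w)=\{(x,t)\mid x\in C,\ t>w(x)\},
\]
we have $\torb=U(w_0)$ for a convex section $w_0$. Since the end is radial, there is a section $h>w_0$ such that $U(h)$ is a proper p-end neighborhood. For every section $w\geq w_0$, the set $U(w)$ contains the proper p-end neighborhood $U(\max\{h,w\})$, so it is a p-end neighborhood.

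\begin{proof}[Proof of Theorem \ref{thm-actual}]
If $\tilde E$ is of lens-type or of generalized lens-type, then \eqref{eq-star} holds by Theorem \ref{thm-hol}. So we assume \eqref{eq-star} throughout.

(i) Let $w\geq w_0$ be a convex section. By Lemma \ref{lem-section} and \eqref{eq-cpt}, there is a strongly concave section $u>w$. As in the proof of Theorem \ref{thm-hol}, \eqref{eq-lens} defines an invariant generalized lens-cone. Its interior is the p-end neighborhood $U(w)$. Taking $w=w_0$ proves (i).

The same construction shows that $\tilde E$ is of lens-type whenever there is a strongly convex section $w>w_0$. The lens then lies in $\torb$.

(ii) A proper triangle with vertex $v$ has two edges over points of $\Bd\Omega$, and its third edge lies in the graph of $w_0$. Since $w_0$ is convex, such a triangle exists if and only if there are $p,q$ with
\begin{equation}\label{eq-flat}
p,q\in\Bd C,\qquad p+q\in C,\qquad w_0(p+q)=b(p)+b(q).
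\end{equation}
Its other vertices are then $[p,b(p)]$ and $[q,b(q)]$.

If $\tilde E$ is of lens-type, the top of the lens is the graph of a strictly convex section $w\geq w_0$. For $p,q\in\Bd C$ with $p+q\in C$, Lemma \ref{lem-bd} gives $w_0(p+q)\leq w(p+q)<b(p)+b(q)$. So \eqref{eq-flat} has no solution.

Conversely, suppose that \eqref{eq-flat} has no solution. Let
\[
w_*(x)=\min\Big\{\sum_{i=1}^kb(p_i)\ \Big|\ k\geq1,\ p_i\in\Bd C,\ \sum_{i=1}^kp_i=x\Big\}.
\]
The minimum is attained because the graph of $b$ over a compact cross-section of $\Bd C$ has compact convex hull. The graph of $b$ is invariant, so $w_*$ is a convex section. Subadditivity of $w_0$ gives $w_0\leq w_*$.

Suppose that $w_0(x)=w_*(x)$ for some $x\in C$, and let $x=p_1+\dots+p_k$ attain the minimum. Subadditivity then forces
\[
w_0(p_1+\dots+p_j)=b(p_1)+\dots+b(p_j)\qquad\text{for every }j\leq k.
\]
For the least $j$ with $p_1+\dots+p_j\in C$, the vectors $p=p_1+\dots+p_{j-1}$ and $q=p_j$ solve \eqref{eq-flat}, a contradiction. Hence $w_0<w_*$. By \eqref{eq-cpt}, $w_0<w_*-3\eps\phi$ for some $\eps>0$. Lemma \ref{lem-smooth} now gives a strongly convex section $w>w_0$.

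(iii) The interior of a proper triangle with vertex $v$ meets both $U(h)$ and $\torb-U(h)$. The triangle condition, applied to a system in which $U(h)$ covers the neighborhood of our end, forbids this. So in that case (ii) applies.

If $\tilde E$ is totally geodesic or virtually factorable, there is a linear section $l$, by definition or by Lemma \ref{lem-factor}. The convex function $w_0-l$ vanishes on $\Bd C$ by Lemma \ref{lem-bd}. So it is either negative on $C$ or identically zero. In the first case, \eqref{eq-cpt} shows that the strongly convex section $l-\eps\phi$ exceeds $w_0$ for small $\eps>0$, and we are done.

In the second case, $v$ is an \emph{apex} of $\clo(\torb)$. By this we mean that $\clo(\torb)$ is the join of $v$ with a subset of a hyperplane missing $v$. An apex is an extreme point, and its hyperplane contains every other extreme point. Hence the apexes are linearly independent, and there are finitely many. The holonomy group of $\orb$ permutes them, so a finite-index subgroup fixes $v$. This contradicts strong irreducibility.
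\end{proof}

\section{Duality and totally geodesic ends}\label{sec-T}

We now use the coordinates \eqref{eq-T}, with $\torb\subset\{s>0\}$. From a lens we build a gauge on $C$. From a gauge on $C^*$ we build a lens, which is dual to the one in \eqref{eq-lens}. We need one fact from Vinberg \cite{Vin}: there is a diffeomorphism from $\Omega$ to the set $\Omega^*$ of rays of $C^*$ that is equivariant under all linear automorphisms of $C$. In particular, $\Gamma$ acts on $\Omega^*$ properly discontinuously and cocompactly.

\begin{proof}[Proof of Theorem \ref{thm-T}]
(A) Let $L$ be an invariant lens about $\Omega$, and let $\hat L$ be the closed cone over it. Since $\partial L$ is strictly convex, $\hat L$ contains no line. So for $y\in C$ the decompositions $(y,0)=Z+W$ with $Z,W\in\hat L$ form a compact set. Let $\phi(y)$ be the largest last coordinate of $Z$ in such a decomposition. The function $\phi$ is homogeneous and invariant. It is positive because $(y/2,0)$ is interior to $\hat L$.

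Take optimal decompositions $(y,0)=Z+W$ and $(y',0)=Z'+W'$, where $[y]\neq[y']$. If $Z'=rZ$ and $W'=r'W$, the last coordinates give $r=r'$, and so $[y]=[y']$. Hence one of the two pairs is not proportional. By strict convexity its sum is interior to $\hat L$. Suppose this sum is $Z+Z'$; the other case is symmetric. For small $\eps>0$, the decomposition
\[
(y+y',0)=\big(Z+Z'-\eps(W+W')\big)+(1+\eps)(W+W')
\]
gives $\phi(y+y')\geq(1+\eps)(\phi(y)+\phi(y'))$. So $\phi$ is a gauge, and Proposition \ref{prop-key} gives \eqref{eq-star}.

(B) Assume \eqref{eq-star}. The dual action on $V^*\times\bR$, for the pairing $x(y)+ts$, has the form \eqref{eq-R} with linear parts $x\mapsto x\circ A_g^{-1}$. These satisfy \eqref{eq-star} too, as one sees by replacing $g$ with $g^{-1}$. So on $C^*$ we have a strongly concave gauge $\phi$ and a smooth section $f$. Both extend continuously to the closure, and $\phi$ vanishes on $\Bd C^*$. Take $T>1$ so large that both functions $(T-1)\phi\pm f$ are strongly concave. Put
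\[
H_{y,s}(x)=x(y)+sf(x),\qquad \hat L=\{(y,s)\mid H_{y,s}\geq T|s|\phi\text{ on }C^*\}.
\]
Then $\hat L$ is an invariant closed convex cone that contains no line and meets $\{s=0\}$ in $\bar C$. Let $L$ be its projectivization with $\Bd\Omega$ removed.

We claim that $H_{y,s}>0$ on $\Bd C^*-\{0\}$ for $[y,s]\in L$. This is clear if $s=0$. Otherwise $G=H_{y,s}-(T-1)|s|\phi$ is convex and $G\geq|s|\phi$. If $H_{y,s}(p)=0$ at a nonzero $p\in\Bd C^*$, then $G(p)=0$, and so
\[
|s|\phi(x+\tau p)\leq G(x+\tau p)\leq G(x)\qquad(x\in C^*,\ \tau>0).
\]
This contradicts Remark \ref{rem-slope}, and the claim follows. Thus $L$ is the part of $\hat L$ where $H_{y,s}>0$ on $\clo(C^*)-\{0\}$. In particular, $L$ is convex.

By the claim, $H_{y,s}/\phi$ attains a positive minimum $m\geq T|s|$ at some $[x]\in\Omega^*$. The point $(y,s)$ is interior to $\hat L$ exactly when $m>T|s|$. Differentiating $H_{y,s}-m\phi$ at $x$ gives
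\[
(y,s)=m\,\Psi(x,s/m),\qquad\text{where }\Psi(x,r)=\big(D(\phi-rf)_x,\ r\big)\in V\times\bR .
\]
Conversely, let $|r|\leq1/T$. Strict concavity of $\phi-rf$ gives $H_{\Psi(x,r)}\geq\phi$ on $C^*$, with equality only on the ray $[x]$. Also $D\phi_x\in C$, by Remark \ref{rem-slope}. So $\Psi$ induces an equivariant bijection
\[
\Omega^*\times[-1/T,1/T]\to L.
\]
It is a diffeomorphism, since the Hessians of the $\phi-rf$ are definite and $\phi>0$. Hence $L/\Gamma$ is a compact orbifold, and $\Omega$ lies in the interior of $L$.

The set $\Bd L-P$ consists of the two smooth cells $r=\pm1/T$. In the affine charts $s=\pm1/T$, their tangent hyperplanes at $\Psi(x,\pm1/T)$ are parallel to $\ker x$. Distinct points of a cell thus have distinct tangent hyperplanes, so the cells are strictly convex.

Finally, let $K\subset\Omega^*$ be a compact set meeting every orbit. As $T\to\infty$, the image of $K\times[-1/T,1/T]$ shrinks to a compact subset of $\Omega$. So for large $T$ the lens lies in any given invariant neighborhood of $\Omega$. In particular, we can arrange that $L\cap\{s>0\}$ lies in a proper p-end neighborhood of $\tilde E$.
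\end{proof}

\appendix

\section{Smoothing a convex section}\label{app-smooth}

We smooth by taking a regularized maximum of linear forms. This is a variant of Richberg's method (see \cite[Chapter I, \S5]{Dem}), written in the manner of an Orlicz norm. We assume \eqref{eq-star} and keep the notation of Section \ref{sec-hol}.

\begin{lemma}\label{lem-smooth}
For every convex section $w_*$ and every $\eps>0$, there is a strongly convex section $w>w_*-3\eps\phi$.
\end{lemma}

\begin{proof}
Fix $\xi\in C^*$. Take a supporting linear form of $w_*$ at a point of $C$, and subtract a small positive multiple of $\xi$. The result still exceeds $w_*-\eps\phi$ near that point. By cocompactness, there are therefore linear forms $l_1,\dots,l_k$ and $\kappa>0$ such that the translates $l_{g,i}=l_i\circ A_g-\beta_g$ satisfy
\[
l_{g,i}\leq w_*-\kappa\,\xi\circ A_g,\qquad \sup_{g,i}l_{g,i}>w_*-\eps\phi\qquad\text{on }C.
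\]
By \eqref{eq-sum} and Lemma \ref{lem-norm}, $l_{g,i}\to-\infty$ locally uniformly as $g$ leaves the finite subsets of $\Gamma$.

Choose a smooth convex function $\eta\geq0$ on $\bR$ that vanishes exactly on $(-\infty,0]$ and has $\eta(1)=1$. The locally finite sum
\[
F(x,t)=\sum_{g,i}\eta\Big(\frac{l_{g,i}(x)-t}{\eps\phi(x)}\Big)
\]
is smooth, $\Gamma$-invariant and constant on rays. As $t$ increases, it decreases from $\infty$ to $0$, with $\partial_tF<0$ wherever $F>0$. So $\{F\leq1\}=\{t\geq w_1(x)\}$ for a smooth section $w_1$. On the graph of $w_1$ every term is at most $1$. Hence $w_1\geq l_{g,i}-\eps\phi$ for all $g,i$, and so $w_1>w_*-2\eps\phi$.

Since $\phi(x+x')\geq\phi(x)+\phi(x')$, the properties of $\eta$ give, term by term,
\[
F(x+x',t+t')\leq\frac{\phi(x)F(x,t)+\phi(x')F(x',t')}{\phi(x)+\phi(x')}.
\]
So $\{F\leq1\}$ is closed under addition, and $w_1$ is convex. The section $w=w_1-\eps\phi$ is then strongly convex and exceeds $w_*-3\eps\phi$.
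\end{proof}

\end{document}
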